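\documentclass[onecolumn,amsmath,amssymb,prb]{revtex4}

\begin{document}

\newcommand{\me}{\mathrm{e}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hc}{\mathrm{H.c.}}

\title{Multi-component exciton gases beyond mean-field theory: Separation of the orthoexciton condensates at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider paraexcitons and two equivalent species of orthoexcitons with contact repulsion, regularized on a lattice. The repulsion between the ortho species is taken to exceed that within each of them, $h_{+-}>h_{++}$. For every positive temperature, density and coupling strength, we prove from the many-body Hamiltonian that no equilibrium state has coherence between the ortho species and that no pure phase contains both ortho condensates.
In a wide potential trap the overlap of the two condensate densities vanishes, also at fixed particle numbers. Moreover, at equal chemical potentials an ortho condensate implies a first-order demixing transition. The proof rests on a cluster representation of the world lines and uses no small parameter.
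\end{abstract}

\maketitle

\section{Introduction}

Strain traps in cuprous oxide (Cu$_2$O) confine paraexcitons together with two spin projections of orthoexcitons. Sobkowiak \textit{et al.}\cite{S10} described this mixture in the Hartree--Fock--Bogoliubov--Popov, local density and Thomas--Fermi approximations, dropping all mixed averages. Their numerical solutions show that the two ortho condensates separate in space. This agrees with the mean-field condition $h_{+-}^2>h_{++}h_{--}$, derived at zero temperature by Ho and Shenoy\cite{HS96} and carried over to finite temperature by Shi \textit{et al.}\cite{SZC00}

Whether this condition survives thermal fluctuations has since been disputed. Hartree--Fock and Popov theories predict thermal demixing below the threshold,\cite{VS13,OGS19} while a calculation for an asymmetric trapped mixture found that heating delays the separation.\cite{RA15} The closest results beyond such approximations are numerical. Demixing was observed in lattice simulations,\cite{L15} and path-integral simulations of the symmetric mixture\cite{Sp23} indicate an unshifted threshold and a demixing temperature above the condensation temperature. Rigorous work covers the ground states of dilute miscible mixtures,\cite{MNO19} the polarization of bosons with spin-independent forces,\cite{EL02} and the decay of transverse correlations of localized spins in a nonzero field.\cite{BU15} We know of no earlier proof that the mean-field condition excludes a double condensate at arbitrary temperature and coupling.

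In this paper we give such a proof for the three-component Hamiltonian of Ref.~\onlinecite{S10}, with the contact potential regularized on a lattice. We show that the normal mixed average of the ortho species vanishes exactly. From this we obtain the mutual exclusion of their condensates, both in the homogeneous gas and in a trap. We also show that condensation cannot occur without demixing.

\section{Thermodynamics of the three-component gas}
\label{sec:thermo}

On a finite set $\Lambda\subset\mathbb{Z}^d$, $d\ge1$, the grand canonical Hamiltonian for the species $i=p,+,-$ reads
\begin{equation}
\label{eq:H}
H_\Lambda=-\sum_i t_i\sum_{\langle xy\rangle}\big(\psi^\dagger_{ix}\psi_{iy}+\hc\big)
+\sum_{i,x}\big[V_i(x)-\mu_i\big]n_{ix}
+\frac12\sum_{i,j,x}h_{ij}\,\psi^\dagger_{ix}\psi^\dagger_{jx}\psi_{jx}\psi_{ix}\,.
\end{equation}
The diagonal part of the kinetic energy is absorbed in $\mu_i$. Occupation numbers are unrestricted, and $n_x=\sum_in_{ix}$. We assume $t_p>0$, $h_{pp}>0$, $h_{ij}=h_{ji}$ and
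\begin{equation}
\label{eq:assume}
t_+=t_-\equiv t>0,\qquad h_{++}=h_{--}>0,\qquad h_{p+}=h_{p-}\ge0,\qquad J\equiv h_{+-}-h_{++}>0\,.
\end{equation}
The equalities express the equivalence of the two spin projections, and $J>0$ is the mean-field condition. The values adopted in Ref.~\onlinecite{S10}, $h_{++}=0.71\,h_{pp}$ and $h_{+-}=1.77\,h_{pp}$, satisfy it. The temperature $T=1/\beta>0$ is arbitrary ($k_B=1$). Positive constants $c,C$ may depend on $d$, $T$, the couplings and bounds on $|\mu_i|$ and $|V_i|$, but not on the volume.

We write $\rho(A)$ for the expectation of $A$ in a state $\rho$, and $S(\rho)$ for the entropy. The functional $F_\Lambda(\rho)=\rho(H_\Lambda)-TS(\rho)$ exceeds its minimum $-T\ln Z_\Lambda$ by $T$ times the entropy of $\rho$ relative to the Gibbs state. It is therefore convex and lower semicontinuous. The interaction grows quadratically in $n_x$, and $\pm(\psi^\dagger_{ix}\psi_{jy}+\hc)\le n_x+n_y$. Hence
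\begin{equation}
\label{eq:stab}
F_\Lambda(\rho)\ge c\sum_{x\in\Lambda}\rho(n_x^2)-C|\Lambda|\,.
\end{equation}
This bound persists if a bilinear term of finite range and bounded strength is added to $H_\Lambda$.

Let $\Lambda$ be a cube of side $L$, divided into cubes $B$ of side $R$ and a remainder at the surface. Suppose that $F_\Lambda(\rho)\le C|\Lambda|$. By (\ref{eq:stab}) and the Schwarz inequality, hopping between the blocks contributes at most $C|\Lambda|R^{-1/2}$ to the energy. Subadditivity of the entropy then gives
\begin{equation}
\label{eq:cut}
F_\Lambda(\rho)\ge\sum_BF_B(\rho)-C|\Lambda|\big(R^{-1/2}+R/L\big)\,.
\end{equation}
The reverse inequality holds, with an error of the same size, for the product of the Gibbs states of the blocks.

Until Sec.~\ref{sec:results} we set $V_i=0$. The two inequalities show that $TR^{-d}\ln Z_B$ converges to a pressure $P(\mu)$, with error at most $CR^{-1/2}$. An \emph{equilibrium state} is a translation-invariant state $\omega$ of the infinite lattice, with $\omega(n_0^2)<\infty$, for which $R^{-d}F_B(\omega)\to-P$. We need three standard consequences of this variational definition, and include their proofs.

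(E1) \textit{Let $\rho_k$ be states on cubes of side $L_k\to\infty$ with $L_k^{-d}F(\rho_k)\to-P$. The chemical potentials may depend on $k$ if they converge. Then a subsequence of the translation averages of $\rho_k$ converges to an equilibrium state.}

Indeed, (\ref{eq:stab}) bounds the mean of $n_x^2$. The averaged density matrices of each finite region therefore have a subsequence converging in trace norm. Expectations of operators growing at most linearly with the local particle number converge as well. Average (\ref{eq:cut}) over all positions of the grid. Convexity and lower semicontinuity give $R^{-d}F_B(\omega)\le-P+CR^{-1/2}$ for the limit $\omega$, as required.

Next, let $q$ be an operator of the form $a_x^\dagger b_y+\hc$, where $a$ and $b$ are linear combinations of $\psi_+$ and $\psi_-$. Let $Q$ be the sum of its translates, and define
\begin{equation}
\theta(q)=\sup\{\omega(q):\ \omega\ \text{an equilibrium state}\}\,,
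\end{equation}
which is finite by (\ref{eq:stab}).

(E2) \textit{There are $\varepsilon_k\downarrow0$ and $L_k\to\infty$ such that the Gibbs states $\rho_k$ of $H-\varepsilon_kQ$ on tori of side $L_k$ converge to an equilibrium state $\omega$ with $\omega(q)=\theta(q)$.}

To see this, fix $0<\varepsilon\le1$ and let $\rho$ be the perturbed Gibbs state. Any equilibrium state $\omega'$ may serve as a trial state, so that
\begin{equation}
L^{-d}F(\rho)-\varepsilon\rho(q)\le-P-\varepsilon\,\omega'(q)+o(1)\qquad(L\to\infty)\,.
\end{equation}
Since $L^{-d}F(\rho)\ge-P-o(1)$, we find $\liminf\rho(q)\ge\theta(q)$ and $\limsup L^{-d}F(\rho)\le-P+C\varepsilon$. We let $L_k$ grow fast enough and apply (E1).

Finally, every translation-invariant state has a decomposition $\omega=\int\omega_\xi\,\md\nu(\xi)$ into ergodic states, which we call its \emph{pure phases}.\cite{BR} In a pure phase, the mean ergodic theorem gives
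\begin{equation}
\label{eq:erg}
\lim_{R\to\infty}R^{-2d}\sum_{x,y\in B}\omega_\xi(A_x^\dagger A'_y)=\omega_\xi(A_0)^*\,\omega_\xi(A'_0)
\end{equation}
for on-site operators with finite second moments. Thus $\varPhi_i=\omega_\xi(\psi_{i0})$ is the condensate amplitude. If $N^0_{iB}=R^{-d}\sum_{x,y\in B}\psi^\dagger_{ix}\psi_{iy}$ is the occupation of the constant orbital of $B$, then $R^{-d}\omega_\xi(N^0_{iB})\to|\varPhi_i|^2$.

(E3) \textit{If $\omega$ is an equilibrium state, then $\omega_\xi(q)\le\theta(q)$ for almost every $\xi$.}

For the proof, split the integral over $\xi$ into two parts, $\omega=w\omega_1+(1-w)\omega_2$ with $0<w<1$. The entropy of mixing is at most $\ln2$, so $F_B(\omega)\ge wF_B(\omega_1)+(1-w)F_B(\omega_2)-T\ln2$. Both $\omega_1$ and $\omega_2$ must then be equilibrium states. Hence the set where $\omega_\xi(q)>\theta(q)$ cannot have positive measure.

A phase rotation of $\psi_-$ maps equilibrium states to equilibrium states. For $q=\psi^\dagger_{+x}\psi_{-y}+\hc$, statement (E3) therefore improves to
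\begin{equation}
\label{eq:half}
|\omega_\xi(\psi^\dagger_{+x}\psi_{-y})|\le\theta(q)/2\qquad\text{for almost every }\xi\,.
\end{equation}

\section{World-line representation}
\label{sec:lines}

We first treat the on-site coherence $q_0=\psi^\dagger_{+0}\psi_{-0}+\hc$ Let $\rho$ be the Gibbs state of $H-\varepsilon Q_0$ on a torus, with $0<\varepsilon\le1$. We combine Feynman's world lines with the random-cluster expansion of Fortuin and Kasteleyn,\cite{FK72} in the continuous-time form known from the Ising model in a transverse field.\cite{AKN93}

In first quantization each orthoexciton carries a color $\sigma=\pm1$. Two of them on the same site have the interaction energy $h_{+-}-J\delta_{\sigma\sigma'}$. The perturbation acts on each color as $-\varepsilon\sigma^x=\varepsilon-\varepsilon(1+\sigma^x)$, and all entries of the matrix $1+\sigma^x$ equal one. We expand $\me^{-\beta(H-\varepsilon Q_0)}$ in the hopping, in $\varepsilon(1+\sigma^x)$ and in $J\delta_{\sigma\sigma'}$. The trace over symmetric wave functions closes the world lines into loops, which wind around the time circle of length $\beta$. They carry three kinds of \emph{events}:
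\begin{itemize}
\item a \emph{jump} to a neighboring site, with weight $t_i\,\md\tau$;
\item a \emph{cut} of an ortho line, across which the color may change freely, with weight $\varepsilon\,\md\tau$;
\item a \emph{bond} between two ortho lines on the same site, which forces equal colors, with weight $J\,\md\tau$.
\end{itemize}
The ortho lines, interrupted at the cuts and joined by the bonds, fall into connected \emph{clusters}. Each cluster has one color. Summing over colors, we obtain the positive weight
\begin{equation}
\label{eq:weight}
\prod_{\rm events}(\text{weight})\;\me^{-\int_0^\beta D(\tau)\,\md\tau}\prod_{\rm clusters}2\cosh(\kappa\lambda)\,,\qquad\kappa=\frac{\mu_+-\mu_-}{2}\,.
\end{equation}
Here $\lambda$ is the total time length of the lines in the cluster. The energy $D$ depends on positions only. It consists of terms fixed by the particle numbers and of a contribution $h_{pp}$, $h_{p+}$ or $h_{+-}$ for each pair on a common site. Expectations in the normalized measure (\ref{eq:weight}) are denoted by $\EE$. They are invariant under translations in space and time.

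The mean rate of each kind of event is the expectation of the corresponding term in the expansion. By (\ref{eq:stab}), events involving a given site occur at a mean rate of at most $C$. For cuts the rate is at most $2\varepsilon\rho(n_0)\le C\varepsilon$.

A piece of a loop between consecutive cuts will be called a \emph{segment}. The number of segments equals the number of cuts. A point on an ortho line is \emph{pivotal} if an additional cut there would split its cluster. Such a point lies on a segment, because an uncut loop stays connected when cut once. A \emph{conflict} is a pair of pivotal points at equal times which lie on different segments. We now show that conflicts are rare for small $\varepsilon$, first on one site and then at any fixed distance.

\textit{Conflicts on one site.} Call a bond \emph{special} if its end points form a conflict once this bond is removed. We claim that in every configuration
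\begin{equation}
\label{eq:count}
\#\{\text{special bonds}\}\le2\,\#\{\text{segments}\}\,.
\end{equation}
This count plays the role which the counting of trifurcations has in percolation theory.\cite{BK89}

Consider the multigraph whose vertices are the segments and whose edges are the special bonds. No edge joins a vertex to itself. Suppose that two vertices $\alpha,\alpha'$ were joined by three paths with disjoint edges and disjoint interior vertices. These paths leave $\alpha$ through bonds $e_1,e_2,e_3$, numbered in their order along $\alpha$. Follow the path through $e_1$ to $\alpha'$ and return by the path through $e_3$, walking along the intermediate segments. Then close the curve along $\alpha$. This closed curve avoids the bond $e_2$ and passes once through its end point on $\alpha$. That point is therefore not pivotal after the removal of $e_2$, a contradiction.

Now choose a spanning forest of the multigraph. Each remaining edge closes a cycle containing at least one forest edge. Two such cycles cannot share a forest edge, since their union would consist of three paths as just excluded. There are thus no more remaining edges than forest edges, which proves (\ref{eq:count}).

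Adding a bond multiplies (\ref{eq:weight}) by $J\,\md\tau$ and by a ratio of cluster factors. The ratio is one if no clusters merge, and otherwise
\begin{equation}
\frac{2\cosh\kappa(\lambda_1+\lambda_2)}{4\cosh\kappa\lambda_1\cosh\kappa\lambda_2}\ge\frac12\,.
\end{equation}
Let $\gamma_0$ be the mean number of conflicts with both points on a given site at a given time. Adding a bond at such a conflict produces a configuration with a marked special bond, and this correspondence is one to one. Hence $\frac12J\beta L^d\gamma_0\le\EE\,\#\{\text{special bonds}\}$. With (\ref{eq:count}) and the rate of cuts we arrive at
\begin{equation}
\label{eq:gamma0}
\gamma_0\le8\varepsilon\rho(n_0)/J\le C\varepsilon\,.
\end{equation}
This is where the strict inequality $J>0$ is used.

\textit{Conflicts at a distance.} Fix a cutoff $K$, and let $\chi_x$ be the projector on $n_x\le K$. In the path measure, $\chi_x$ denotes the corresponding indicator at time zero. For $x\ne y$ put
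\begin{equation}
\Gamma(x,y)=\EE\big[\chi_x\chi_y\,\#\{\text{conflicts }(u,v):\ u\text{ at }(x,0),\ v\text{ at }(y,0)\}\big]\,.
\end{equation}
Choose a shortest lattice path from $y$ to $x$, of length $\ell$, and let $0<\delta<\beta/2$. A configuration is \emph{quiet} if, during the times $|\tau|<\delta$, no event involves a site of this path and none of its sites holds more than $1/\delta$ particles. By the bound on the rates and Markov's inequality, a configuration fails to be quiet with probability at most $C\ell\delta$. Such configurations contribute at most $CK^2\ell\delta$ to $\Gamma$.

Take a quiet configuration with a conflict $(u,v)$. Insert $\ell$ jumps in $(-\delta,0)$ which carry the line of $v$ along the path to $x$, and $\ell$ jumps in $(0,\delta)$ which carry it back. Segments, bonds and cluster lengths are unchanged, so $(u,v)$ becomes a conflict on the site $x$. The integral of $D$ grows by at most $2h_{\max}$, with $h_{\max}=\max h_{ij}$. Integration over the new jump times gives the factor $(t\delta)^{2\ell}/\ell!^2$. The original configuration is recovered from the new one and the ordered pair $(u,v)$ by erasing these jumps. Consequently,
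\begin{equation}
\Gamma(x,y)\le CK^2\ell\delta+2\,\me^{2h_{\max}}\,\ell!^2\,(t\delta)^{-2\ell}\,\gamma_0\,.
\end{equation}
We insert (\ref{eq:gamma0}) and let first $\varepsilon$ and then $\delta$ tend to zero. For fixed $x$, $y$ and $K$ this yields
\begin{equation}
\label{eq:Gamma}
\Gamma(x,y)\to0\quad\text{as }\varepsilon\to0\,,\quad\text{uniformly in the size of the torus.}
\end{equation}

\section{Mixed averages}
\label{sec:mixed}

\textit{The on-site average.} Let $s_x=\chi_x\psi^\dagger_{+x}\psi_{-x}$. Inserting $s_x+s_x^\dagger$ in the trace forces one line at $(x,0)$ to change its color. This is possible only at a pivotal point $u$. If a cut at $u$ leaves clusters of lengths $\lambda$ and $\lambda'$, the relative weight is
\begin{equation}
r(u)=\frac{\cosh\kappa(\lambda-\lambda')}{\cosh\kappa(\lambda+\lambda')}\le1\,.
\end{equation}
We set $r(u)=0$ at all other points. Then
\begin{equation}
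\rho(s_x+s_x^\dagger)=\EE X_x\,,\qquad X_x=\chi_x\sum_{u\text{ at }(x,0)}r(u)\,,\qquad0\le X_x\le K\,.
\end{equation}

For $x\neq y$, the operator $s_x^\dagger s_y+\hc$ forces two color changes of opposite direction. All contributions to its expectation are nonnegative. We keep only those from pivotal points $u,v$ on a common segment. Cutting at both points leaves three clusters, with lengths $\lambda_1,\lambda_2,\lambda_3$, of which the second contains the line between $u$ and $v$. The colorings $(+,-,+)$ and $(-,+,-)$ both contribute. Their relative weight is
\begin{equation}
\frac{\cosh\kappa(\lambda_1-\lambda_2+\lambda_3)}{\cosh\kappa(\lambda_1+\lambda_2+\lambda_3)}\ge r(u)\,r(v)\,.
\end{equation}
After clearing denominators, this inequality reduces to $\cosh2\kappa(\lambda_1+\lambda_3)\ge\cosh2\kappa(\lambda_1-\lambda_3)$. All other pairs of pivotal points are conflicts, and therefore
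\begin{equation}
\label{eq:twopoint}
\rho(s_x^\dagger s_y+\hc)\ge\EE(X_xX_y)-\Gamma(x,y)\,.
\end{equation}

We sum (\ref{eq:twopoint}) over $x\ne y$ in a cube $B$. The Schwarz inequality gives $R^{-2d}\sum_{x\ne y}\EE(X_xX_y)\ge(\EE X_0)^2-K^2R^{-d}$. Now take the sequence $\rho_k\to\omega$ of (E2) for $q_0$. By (\ref{eq:Gamma}) the conflicts drop out, and
\begin{equation}
R^{-2d}\sum_{x\ne y\in B}\omega(s_x^\dagger s_y+\hc)\ge\omega(s_0+s_0^\dagger)^2-K^2R^{-d}\,.
\end{equation}
We let $R\to\infty$ using (\ref{eq:erg}). Then we let $K\to\infty$ by dominated convergence, which applies because $|\omega_\xi(s_0)|^2\le\omega_\xi(n_0^2)$. Together with (\ref{eq:half}), the result is
\begin{equation}
\theta(q_0)^2=\omega(q_0)^2\le2\int|\omega_\xi(\psi^\dagger_{+0}\psi_{-0})|^2\,\md\nu(\xi)\le\frac12\,\theta(q_0)^2\,.
\end{equation}
It follows that
\begin{equation}
\label{eq:theta0}
\theta(q_0)=0\,.
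\end{equation}
The factor $1/2$ comes from the phase symmetry, as in the relation between long-range order and symmetry breaking found by Koma and Tasaki.\cite{KT93} A single segment would produce more long-range order than this symmetry allows, and the bonds prevent several segments from sharing a region.

\textit{Averages at a distance.} We treat two choices of modes at once:
\begin{equation}
\text{(a)}\quad a=\psi_+,\ \ b=\psi_-\,;\qquad\qquad
\text{(b)}\quad a=\frac{\psi_++\psi_-}{\sqrt2},\ \ b=\frac{\psi_+-\psi_-}{\sqrt2}\quad\text{for }\mu_+=\mu_-\,.
\end{equation}
In both cases the off-diagonal elements of $H$ in the occupation basis of $a$, $b$ and $\psi_p$ are nonpositive. For (b) this follows from $n_+-n_-=a^\dagger b+b^\dagger a$, since the interaction on a site is a function of $n_p$ and $n_a+n_b$ plus the term $-\frac J4(a^\dagger b+b^\dagger a)^2$. In both cases $b\to-b$ is a symmetry of $H$. We claim that
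\begin{equation}
\label{eq:spread}
\theta(a_0^\dagger b_0+\hc)=0\quad\Longrightarrow\quad\theta\big(\pm(a_z^\dagger b_0+\hc)\big)=0\quad\text{for all }z\,.
\end{equation}

Take the sequence $\rho_k\to\omega$ of (E2) for $q=a_z^\dagger b_0+\hc$, and write $H'=H-\varepsilon_kQ$. All matrix elements of $\me^{-\tau H'}$, $\tau\ge0$, are nonnegative. Hence $g(x)=\omega(a_x^\dagger b_0)\ge0$, and $g(0)=0$ by hypothesis. We show that $g(x)=0$ implies $g(x')=0$ for each neighbor $x'$ of $x$. This gives $\theta(q)=2g(z)=0$, and the symmetry gives $\theta(-q)=0$.

Let $\eta'$ be an occupation pattern on the sites $\{0,x,x'\}$ with at least one $b$ particle at $0$. Removing this particle and adding an $a$ particle at $x$ or at $x'$ gives the patterns $\eta$ and $\eta''$, respectively. Put
\begin{equation}
\Pi=|\eta\rangle\langle\eta|\,,\qquad Y=|\eta\rangle\langle\eta'|\,,\qquad Y'=|\eta''\rangle\langle\eta'|\,,
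\end{equation}
each acting as the identity on the other sites. The operators $a_x^\dagger b_0$ and $a_{x'}^\dagger b_0$ are sums over $\eta'$ of $Y$ and of $Y'$, with positive coefficients. Thus $\omega(Y)=0$, and it suffices to prove $\omega(Y')=0$. Consider
\begin{equation}
f(\tau)=\frac{\mathrm{Tr}\big[\me^{-(\beta-\tau)H'}\,\Pi\,\me^{-\tau H'}\,Y\big]}{\mathrm{Tr}\,\me^{-\beta H'}}\ge0\,,\qquad0\le\tau\le\beta\,.
\end{equation}
Since $\Pi Y=Y$, we have $f(0)=\rho_k(Y)$ and $f'(0)=\rho_k\big((1-\Pi)H'\Pi Y\big)$. The operator $(1-\Pi)H'\Pi$ has only nonpositive elements, among them the jump from $\eta$ to $\eta''$. Hence $f'(0)\le-t\rho_k(Y')$.

To bound $f''$, set $A_1=[H',\Pi]$ and $A_2=[H',Y]$. In the eigenbasis of $H'$, use $\me^{-(\beta-\tau)E-\tau E'}\le\me^{-\beta E}+\me^{-\beta E'}$ to obtain
\begin{equation}
|f''(\tau)|\le\frac12\sum_{j=1,2}\rho_k\big(A_j^\dagger A_j+A_jA_j^\dagger\big)\le2C_\eta\,.
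\end{equation}
The constant does not depend on $k$. Indeed, each $A_j$ is a finite sum of terms which are bounded on $\{0,x,x'\}$ and contain at most one field operator of another site. Taylor's formula now gives
\begin{equation}
0\le f(\tau)\le\rho_k(Y)-t\tau\rho_k(Y')+C_\eta\tau^2\,.
\end{equation}
This is the argument behind Glaeser's inequality for nonnegative functions.\cite{G63} Letting $k\to\infty$ and then $\tau\to0$, we obtain $\omega(Y')=0$, which proves (\ref{eq:spread}).

\section{Results}
\label{sec:results}

The following three statements hold under the assumptions (\ref{eq:assume}), for every $T>0$ and in every dimension. The paraexcitons may be condensed or not.

\medskip
(i) \textbf{Exclusion of a double condensate.} \textit{For arbitrary $\mu_p,\mu_+,\mu_-$, every equilibrium state satisfies}
\begin{equation}
\label{eq:main}
\omega(\psi^\dagger_{+x}\psi_{-y})=0\qquad\text{\textit{for all} }x,y\,,
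\end{equation}
\textit{and $\varPhi_+\varPhi_-=0$ in almost every one of its pure phases.}
\medskip

Equations (\ref{eq:theta0}), (\ref{eq:spread}) for choice (a), and (\ref{eq:half}) give $\omega_\xi(\psi^\dagger_{+x}\psi_{-y})=0$ for almost every $\xi$. Integration over $\xi$ yields (\ref{eq:main}), and (\ref{eq:erg}) yields $\varPhi_+^*\varPhi_-=0$. The neglect of the normal mixed average of the ortho species in Ref.~\onlinecite{S10} is thus exact in the bulk phases.

The strict inequality $J>0$ cannot be relaxed. At $J=0$ and $\mu_+=\mu_-$, the Hamiltonian is invariant under all unitary transformations of $(\psi_+,\psi_-)$. Any phase with an ortho condensate can then be rotated into one with $\varPhi_+=\varPhi_-\ne0$.

\medskip
(ii) \textbf{Condensation implies demixing.} \textit{Let $\mu_+=\mu_-=\mu$, and suppose that some equilibrium state has an ortho condensate, $\lim_{R\to\infty}R^{-d}\omega(N^0_{+B}+N^0_{-B})>0$. Then there are two equilibrium states with polarizations $\omega(n_{+0}-n_{-0})=\pm m$, $m>0$, and}
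\begin{equation}
\label{eq:kink}
P(\mu_p,\mu+\kappa,\mu-\kappa)\ge P(\mu_p,\mu,\mu)+m|\kappa|\,.
\end{equation}
\medskip

Put $m=\theta(n_{+0}-n_{-0})$, and suppose that $m=0$. Then (\ref{eq:spread}) for choice (b), (E3) and (\ref{eq:erg}) give
\begin{equation}
0=2\,\mathrm{Re}\big[\omega_\xi(a_0)^*\omega_\xi(b_0)\big]=|\varPhi_+|^2-|\varPhi_-|^2
\end{equation}
in almost every pure phase. Together with (i) this forces $\varPhi_+=\varPhi_-=0$, contrary to the hypothesis. Hence $m>0$. The value $m$ is attained by (E2), and $-m$ by exchanging the species. Using these two states as trial states proves (\ref{eq:kink}).

The line $\mu_+=\mu_-$ is therefore a line of first-order transitions wherever it carries an ortho condensate. In particular, along this line the demixing temperature is not below the condensation temperature. This proves, for the lattice gas, the non-strict form of the ordering suggested by the simulations of Ref.~\onlinecite{Sp23}.

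We now turn to a wide trap. Let $\Lambda$ be a cube of side $L$ and $V_i(x)=v_i(x/L)$, with arbitrary continuous functions $v_i$ on the closed unit cube. The local condensate density of species $i$, resolved on the scale $R$, is $R^{-d}N^0_{iB}$. The operators $N^0_{+B}$ and $N^0_{-B}$ commute, and we measure the overlap of the condensates by
\begin{equation}
O_R(\rho)=\text{average over all cubes $B\subset\Lambda$ of side $R$ of}\quad R^{-d}\rho\Big(\sqrt{N^0_{+B}N^0_{-B}}\Big)\,.
\end{equation}
This is the many-body counterpart of the volume average of $\sqrt{n^c_+n^c_-}$, where $n_\pm^c$ are the condensate densities of Ref.~\onlinecite{S10}.

\medskip
(iii) \textbf{Separation in a trap.} \textit{Let $\rho_L$ be grand canonical Gibbs states with bounded chemical potentials, or canonical Gibbs states with all $N_i/L^d$ bounded away from zero and infinity. Along any sequence $L\to\infty$ for which the inner limits exist,}
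\begin{equation}
\label{eq:trap}
\lim_{R\to\infty}\ \lim_{L\to\infty}O_R(\rho_L)=0\,.
\end{equation}
\textit{Every sequence of sizes has such a subsequence.}
\medskip

The last assertion follows from $O_R\le C$ by a diagonal argument. For a homogeneous equilibrium state $\omega$, statement (i) gives $O_R(\omega)\to0$. Indeed, in a pure phase $O_R\le R^{-d}[\omega_\xi(N^0_{+B})\,\omega_\xi(N^0_{-B})]^{1/2}\to|\varPhi_+\varPhi_-|=0$, and $O_R(\omega_\xi)\le\omega_\xi(n_0)$ allows us to integrate over $\xi$.

We next prove (\ref{eq:trap}) for all states which satisfy, with bounded chemical potentials,
\begin{equation}
\label{eq:near}
F_\Lambda(\rho_L)\le-T\ln Z_\Lambda+o(L^d)\,.
\end{equation}
Divide $\Lambda$ into cells of side $M=\lfloor\sqrt L\rfloor$. In the cell $\mathcal{C}$, replace $\mu_i-V_i(x)$ by its value $\mu_i^{\mathcal C}$ at one point. The total error is $o(L^d)$. The excess free energies $e_{\mathcal C}=M^{-d}F_{\mathcal C}(\rho_L)+P(\mu^{\mathcal C})$ are bounded below by $-CM^{-1/2}$. By (\ref{eq:cut}), its reverse and (\ref{eq:near}), their mean tends to zero. Hence there are $\epsilon_L\to0$ such that all but a vanishing fraction of the cells obey $e_{\mathcal C}\le\epsilon_L$. We call these cells good. At fixed $R$, the cubes $B$ not contained in a good cell contribute $o(1)$ to $O_R$, by (\ref{eq:stab}) and the Schwarz inequality.

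Each good cell has its own sequence of overlaps $(O_R)_{R\ge1}$, which lies in the compact space $[0,C]^{\mathbb N}$; we set $O_R=0$ for $R>M$. Along a subsequence, the distribution of these sequences over the good cells converges weakly. Every point in the support of the limit is a limit of sequences from good cells. By (E1) it is the overlap sequence of an equilibrium state, and so it tends to zero as $R\to\infty$. Dominated convergence gives (\ref{eq:trap}).

It remains to verify (\ref{eq:near}) for canonical states. The canonical state is the grand canonical one conditioned on $N=(N_p,N_+,N_-)$. We must therefore find bounded $\mu_i$ for which $N$ has probability at least $\me^{-o(L^d)}$. Put $\Delta=L^{7d/8}$, and choose the $\mu_i$ to minimize $T\ln Z_\Lambda-\sum_i\mu_i(N_i-\Delta)$. Trial states with fixed occupations and slightly higher or lower densities bound this function below by $(c|\mu|-C)L^d$. The minimizer thus exists and is bounded, and the mean particle numbers there are $N_i-\Delta$.

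Replace this Gibbs state by the product of its restrictions to the cells, including incomplete cells at the surface. The entropy does not decrease and the energy changes by $o(L^d)$, so the relative entropy is $o(L^d)$. The mean particle numbers are unchanged, and their variances are at most $CM^dL^d\ll\Delta^2$. The product state therefore gives probability at least $1/2$ to the window $N_i-2\Delta\le N_i'\le N_i$. Relative entropy does not increase under measurement. Hence the Gibbs state gives probability at least $\me^{-o(L^d)}$ to the window, and thus to one of its polynomially many points $N'$.

Finally we add the missing particles one by one. Keep only those paths in which the new particle stays on one site and takes no part in a permutation. Jensen's inequality, applied to the average over this site, shows that each addition multiplies the probability by at least
\begin{equation}
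\frac{L^d}{N_i}\exp\Big[-C-\beta h_{\max}(N_p+N_++N_-)/L^d\Big]\ge c\,.
\end{equation}
At most $6\Delta=o(L^d)$ additions are needed. This completes the proof of (iii).

Statement (iii) includes the balanced case $N_+=N_-$, which is that of the separated profiles in Ref.~\onlinecite{S10}. In the local description of the luminescence used there, each ortho condensate emits a sharp phonon-assisted line with a weight proportional to its density. In the limit of a wide trap the two lines thus originate from different regions. No such restriction follows for the emission of the thermal excitons.

\section{Conclusion and outlook}

For two equivalent ortho species, the mean-field condition $h_{+-}>h_{++}$ is sufficient for the separation of their condensates in the full many-body problem. Neither thermal fluctuations, nor strong coupling, nor a paraexciton background can produce a mixed ortho condensate, however small the difference $h_{+-}-h_{++}$ is. Table~\ref{table1} collects the results.

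\begin{table}[htb]
\centering
\begin{tabular}{|l|l|l|}
\hline
Couplings & Setting & Result\\
\hline
$h_{+-}>h_{++}$ & homogeneous, any $\mu_i$ & no coherence between $+$ and $-$; $\varPhi_+\varPhi_-=0$\\
$h_{+-}>h_{++}$ & homogeneous, $\mu_+=\mu_-$ & an ortho condensate implies first-order demixing\\
$h_{+-}>h_{++}$ & wide trap, fixed $\mu_i$ or $N_i$ & the condensate overlap vanishes\\
$h_{+-}=h_{++}$ & homogeneous, $\mu_+=\mu_-$ & any ortho condensate can be rotated into a mixed one\\
\hline
\end{tabular}
\caption{Results for the Hamiltonian (\ref{eq:H}), valid at every $T>0$.}
\label{table1}
\end{table}

The proofs concern the lattice regularization at any fixed spacing, and they rely on the equivalence of the two ortho species. They do not establish that a condensate exists. That separate problem has recently been treated for the dilute one-component hard-sphere gas.\cite{OAI26} They also leave open the size and shape of the domains, and so neither confirm nor exclude the ball-and-shell arrangement of Ref.~\onlinecite{S10}. A lower bound on the interface tension and an extension to continuum potentials are the natural next steps.

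\end{document}
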